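# PL actions and uniqueness for triangulations of the map of a $G$-manifold to its orbit space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murayama and Shiota triangulated the orbit map $\pi:M\to M/G$ of a proper $G$-manifold. They asked whether the elements of $G$ can be made to act by PL maps, and whether the triangulation is unique. We show that the first property can be achieved whenever the identity component of $G$ is abelian, and that no other compact group has it for all $M$. For compact $G$, we show that subanalytic triangulations of $\pi$ are unique for all compact $M$ if and only if $\dim G\le3$. In particular, semialgebraically equivalent PL maps need not be PL equivalent.

## 1. Introduction

Let $G$ be a Lie group with identity component $G^0$, let $M$ be a proper $C^k$ $G$-manifold, $k=1,\dots,\infty,\omega$, and let $\pi:M\to M/G$ be the orbit map. A *triangulation* of $\pi$ consists of homeomorphisms $\tau:P\to M$ and $\sigma:L\to M/G$ from polyhedra such that $f=\sigma^{-1}\pi\tau$ is PL. It is *subanalytic* if $M$, the action and $\tau$ are subanalytic. It *carries a PL action* if $\tau^{-1}g\tau$ is PL for every $g\in G$. Two triangulations are *PL equivalent* if $\psi f=f'\varphi$ for some PL homeomorphisms $\varphi:P\to P'$ and $\psi:L\to L'$.

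Orbit spaces were triangulated by Yang [Y], Matumoto–Shiota [MaS] and Illman [I1], among others. Building on Shiota's solution of Thom's conjecture [S1], Murayama and Shiota [MS] proved that $\pi$ has a triangulation in which $P$ is the PL manifold of a $C^k$ triangulation of $M$. In the subanalytic case they obtained a subanalytic triangulation, with $P$ and $L$ unique. They left open the existence of a PL action and the uniqueness of $f$. We know of no later work on these two problems.

**Theorem 1 (Triangulation with a PL action).**

1. *If $G^0$ is abelian, then $\pi$ has a triangulation which carries a PL action and in which $P$ is the PL manifold of a $C^k$ triangulation of $M$. If $M$ is a subanalytic $G$-manifold, the triangulation can be chosen subanalytic.*
2. *For any $G$, if a triangulation of $\pi$ carries a PL action, then every orbit has a $G^0$-invariant flat torsion-free connection. Consequently, a compact group $G$ admits such triangulations for all $M$ if and only if $G^0$ is abelian.*

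**Theorem 2 (Non-uniqueness).** *Let $G$ be compact with $\dim G\ge4$, and let $c\ge2$. There is a closed analytic $G$-manifold $M$ with $\dim M/G=c$ for which $\pi$ has infinitely many pairwise PL inequivalent subanalytic triangulations.*

**Theorem 3 (Uniqueness).** *Let $G$ be compact and $M$ a compact subanalytic $G$-manifold. If $\dim G\le3$ or $\dim M/G\le1$, then any two subanalytic triangulations of $\pi$ are PL equivalent.*

Thus both bounds in Theorem 2 are optimal. For $G=T^4$ and $c=2$, its proof gives PL maps from a closed 6-manifold onto a square which are semialgebraically equivalent but not PL equivalent. So the Hauptvermutung of Shiota–Yokoi for sets [SY], and that of Shiota for functions [S2], do not extend to maps into the plane. The case $\dim M/G\le1$ of Theorem 3 is a short consequence of [S2].

We do not treat uniqueness for noncompact $G$ or $M$. Nor do we classify the individual actions of nonabelian groups which can be made PL. Some can, for example that of $S^1\times SO(n)$ on the affine manifold $(\mathbf R^n-0)/(x\sim2x)$.

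Several ideas are borrowed. The quadratic forms in §3 are suggested by Voronoi degenerations of tori [AN]. Creating and cancelling a pair of homeomorphisms, and gaining control in finite covers, are familiar devices in concordance theory (see [H3]). The essential input in §4 is a theorem of Budney and Gabai [BG]. The use of dual cells in §5 follows Cohen [C].

## 2. Subanalytic sets and PL topology

*Definable* means globally subanalytic; see [D] for Hardt's triviality theorem and the definable Tietze theorem. A map is *over $B$* if it commutes with given projections to $B$. We write $X|_{B}$ and $X_b$ for the parts of $X$ lying over $B$ and $b$. We use the following results.

**(S1)** Subanalytically homeomorphic polyhedra are PL homeomorphic [SY]. In the compact case this holds together with finitely many subpolyhedra [S2, Theorem 1.1].

**(S2)** Finitely many compact definable subsets of a finite simplicial complex can be made polyhedra by a definable homeomorphism preserving every simplex [S2, p. 186].

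**(S3)** If two PL functions on compact polyhedra correspond under a definable homeomorphism which matches finitely many subpolyhedra, they correspond under a PL homeomorphism which does so [S2, Theorem 3.2; in this form, Theorem 2.2 and its Complement in the arXiv version].

Let $W,W'$ be compact PL manifolds of the same dimension $\le3$, and let $\beta$ be a PL ball. Let $\phi:W\times\beta\to W'\times\beta$ be a map over $\beta$ which sends $Z=\partial W\times\beta\cup W\times\partial\beta$ onto the corresponding set by a PL homeomorphism.

**(F1)** If $\phi$ is a homeomorphism, it is isotopic over $\beta$, rel $Z$, to a PL homeomorphism [KS, Essay V].

**(F2)** Suppose that the components of $W$ and $W'$ are aspherical and, in dimension 3, are balls or orientable Haken manifolds. If $\phi$ is a homotopy equivalence on each fibre, it is homotopic over $\beta$, rel $Z$, to a PL homeomorphism. This is due to Waldhausen and Hatcher in dimension 3 ([He, Theorem 13.6], [H1]) and is classical in lower dimensions.

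**(F3)** The space of locally flat embeddings $T^2\to T^2\times\mathbf R$ homotopic to the inclusion is weakly equivalent, by inclusion, to the space of all maps homotopic to it ([He], [H1], [H2, Theorem 1]). Here and below, spaces of embeddings are understood simplicially.

**(F4)** The homeomorphism group of a compact manifold, absolute or rel boundary, is locally contractible. Isotopy extension holds with parameters for locally flat embeddings [EK].

**(F5)** There is a diffeomorphism of $S^1\times D^3$ which is the identity near the boundary and is not topologically isotopic to the identity rel boundary [BG, Theorem 1.1 and its proof]. By Whitehead's approximation theorem and (F4), there is a PL homeomorphism $g_0$ with the same properties.

**Lemma 2.1.** *Let $G$ and $M$ be compact. Two subanalytic triangulations of $\pi$ can be replaced by PL equivalent ones with $L=L'$ and $\sigma=\sigma'$, such that the orbit type is constant on the open simplices of a triangulation of $L$.*

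*Proof.* Make $f$ and $f'$ simplicial. Every definable homeomorphism $\alpha$ of $L$ preserving all simplices lifts to $P$. Indeed, write a point of $P$ as $\sum t_wx_w$ with $x_w\in f^{-1}(w)$, where $w$ runs over the vertices of $L$, and replace $(t_w)$ by $\alpha((t_w))$. So $\sigma$ may be replaced by $\sigma\alpha$ without changing $f$.

By (S2) we may therefore assume that the closed unions of orbit types and the sets $\sigma^{-1}\sigma'(\Delta')$, for $\Delta'$ a simplex of $L'$, are polyhedra in $L$. By (S1) there is a PL homeomorphism $k:L\to L'$ taking each $\sigma^{-1}\sigma'(\Delta')$ to $\Delta'$. Then $\alpha'=\sigma'^{-1}\sigma k^{-1}$ preserves the simplices of $L'$. Replace $\sigma'$ by $\sigma'\alpha'$ and identify $L$ with $L'$ by $k$. ∎

*Dual cells.* Realize a finite complex $K$ with vertex set $V$ as the set of $x\in[0,1]^V$ with support in $K$ and $\max x_v=1$. After passing to compatible derived subdivisions, a simplicial map $f$ takes the form
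$$f(x)_w=\max\{x_v:f(v)=w\}.$$
The dual cell of a simplex $\xi$ is $D(\xi)=\{x:x_v=1\text{ for }v\in\xi\}$. It is a cone with base $\dot D(\xi)=\bigcup_{\zeta>\xi}D(\zeta)$. If $\rho=f(\xi)$, then $f:D(\xi)\to D(\rho)$ commutes with radial contraction. Also, $f^{-1}D(\rho)$ is the union of the $D(\xi)$ with $f(\xi)=\rho$.

For $x\in D(\xi)$, let $\zeta$ be spanned by the vertices $v$ over $\rho$ with $x_v=1$. These coordinates can be varied without changing the support or $f(x)$, provided their maximum over each vertex of $\rho$ remains 1. Hence near $x$ we have PL product structures over $D(\rho)$, compatible with subcomplexes:
$$f^{-1}D(\rho)\cong D(\zeta)\times\mathbf R^{\dim\zeta-\dim\rho},\qquad D(\xi)\cong D(\zeta)\times[0,\infty)^{\dim\zeta-\dim\xi}.\tag{2.1}$$

## 3. Proof of Theorem 1

*Reduction to the subanalytic case.* A proper $C^k$ $G$-manifold is equivariantly $C^1$ diffeomorphic to an analytic one ([I2], [MS]). So for (1) we assume $M$ subanalytic and construct a subanalytic triangulation. The assertion about $P$ then follows from (S1) and [MS]. Put $A=G^0$, with Lie algebra $\mathfrak a$.

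*Sections.* Start with a subanalytic triangulation from [MS]. Since $f$ is open and onto, its restriction to some closed subpolyhedron is proper and onto. Make this restriction simplicial. Then $\pi$ has a *section* over each simplex, by which we always mean a continuous definable one.

For such a section $s$, apply Hardt's theorem to the compact set $\{(g,x):gs(x)=s(x)\}$. It gives a finite definable partition on whose pieces the dimension and number of components of $G_{s(x)}$ are constant. By the slice theorem, the orbit type is locally constant on each piece. Retriangulate $L$ subanalytically, compatibly with all pieces, and subdivide barycentrically. Now every simplex $\Delta=[v_0,\dots,v_n]$ has a section, and the orbit type is constant on $\Delta_i-\Delta_{i-1}$, where $\Delta_i=[v_0,\dots,v_i]$.

Put two sections $s,s'$ over $\Delta$ in the same *class* if $s'(x)\in As(x)$ for all $x$. It suffices to check this at one interior point, because $M/A\to M/G$ is a covering over $\operatorname{Int}\Delta$. The group $G$ permutes the classes. The stabilizer $G_\alpha$ of a class $\alpha$ is a finite extension of $A$.

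For $s\in\alpha$, the group $H_x=A\cap G_{s(x)}$ does not depend on $s$. By the slice theorem and commutativity, it has a constant value $H_i$ on $\Delta_i-\Delta_{i-1}$, and $H_0\supset\dots\supset H_n$. Write $\mathfrak h_x,\mathfrak h_i$ for the Lie algebras.

For each class over a vertex, choose a positive semidefinite form $\mathfrak a\to\mathfrak a^*$ whose kernel is the isotropy algebra. By averaging over finite groups, make this choice $G$-equivariant. A class over $\Delta$ then has forms $Q_0,\dots,Q_n$. For $x=\sum t_iv_i$ put $Q(x)=\sum t_iQ_i$. Its kernel is $\mathfrak h_x$.

**Lemma 3.1.** *There is a constant $C$ such that, for all $x\in\Delta$ and $u_0,\dots,u_n\in\mathfrak a$, the equation $Q(x)u=\sum t_iQ_iu_i$ has a solution with $|u|\le C\max|u_i|$.*

*Proof.* Write each $Q_i$ as a sum of squares of linear forms $\ell_{ij}$. The equation says that $u$ minimizes $\sum t_i(\ell_{ij}(u)-\ell_{ij}(u_i))^2$. Work in $\mathfrak h_x^\perp$. By Cramer's rule and the Cauchy–Binet formula (an observation of Jacobi), the minimizer is a convex combination of the solutions of the nonsingular square subsystems of $\ell_{ij}(u)=\ell_{ij}(u_i)$, $t_i>0$. Only finitely many matrices occur. ∎

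*Linear sections.* Let $\mathcal V(\alpha)$ be the space of assignments $x\mapsto u(x)\in\mathfrak a/\mathfrak h_x$ which have a bounded definable representative and satisfy $u(x')\to u(x)$ modulo $\mathfrak h_x$ as $x'\to x$. Since $H_x$ is compact and fixes $s(x)$, the formula $s\mapsto\exp(u)s$ defines an action of $\mathcal V(\alpha)$ on $\alpha$.

This action is transitive. On the convex set $\Delta-\Delta_{n-1}$, two sections differ by a definable map to $A/H_n$, with relatively compact image by properness. Lift it to $\mathfrak a/\mathfrak h_n$. The lift is bounded and definable, since the domain splits into finitely many connected definable sets mapped into evenly covered charts. Each $x\in\Delta_{n-1}$ has small neighborhoods meeting $\Delta-\Delta_{n-1}$ in convex sets, so the lift converges at $x$ modulo $\mathfrak h_x$. This defines the required $u$. The stabilizer of a section consists of the constants in $\exp^{-1}(H_n)$.

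Let $\mathcal L(\alpha)\subset\mathcal V(\alpha)$ consist of those $u$ for which $Q(x)u(x)$ is affine in $x$. It contains the constants. Any values $u_i$ at the vertices determine a unique element of $\mathcal L(\alpha)$. Indeed, the solution in Lemma 3.1 is bounded, and its accumulation values as $x'\to x$ solve the equation at $x$. Hence $\mathcal V=\mathcal L\oplus\mathcal N$, where $\mathcal N$ consists of the elements vanishing at the vertices. Thus $\alpha/\mathcal L(\alpha)$ is an affine space over $\mathcal N(\alpha)$.

Compatible elements of $\mathcal N$ on the proper faces of $\Delta$ extend to $\Delta$. To see this, choose a splitting
$$\mathfrak a=W_0\oplus\dots\oplus W_n\oplus\mathfrak h_n,\qquad \mathfrak h_i=W_{i+1}\oplus\dots\oplus W_n\oplus\mathfrak h_n.$$
An element of $\mathcal V(\alpha)$ is just a tuple of bounded continuous definable maps $\Delta-\Delta_{i-1}\to W_i$, and the definable Tietze theorem applies to each.

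By induction on $\dim\Delta$, we now choose a point of every $\alpha/\mathcal L(\alpha)$, compatibly with faces and with $G$. At each step the possible choices form a nonempty affine space. The finite group $G_\alpha/A$ acts on it affinely and so has a fixed point, which we transport by $G$. Call the sections representing the chosen points *linear*.

*Charts.* For a linear section $s$ and a convex polyhedral neighborhood $D$ of $0\in\mathfrak a$, consider the convex polytope
$$C_{s,D}=\Big\{(x,y)\in\Delta\times\mathfrak a^*:y\in\sum t_iQ_iD\Big\}.$$
Map it to $M$ by $e(x,y)=\exp(u)s(x)$, where $Q(x)u=y$. By Lemma 3.1, $e$ is continuous and definable. It is injective for small $D$, because each $\exp^{-1}(H_i)/\mathfrak h_i$ is discrete. We call such embeddings charts.

Any two charts $e,e'$ are PL compatible. Consider the equation $e(x,y)=e'(x,y')$ over an open common face. If the two sections have different classes there, it has no solutions. Otherwise $s'=\exp(w)s$ on that face with $w\in\mathcal L$, and the equation reads
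$$y-y'=Q(x)w(x)+Q(x)\lambda,\qquad\lambda\in\exp^{-1}(H_x).$$
By Lemma 3.1 only finitely many $\lambda$ modulo $\mathfrak h_x$ occur, and each gives an affine condition. So the compact set of all solutions is a polyhedron.

The image of $e$ contains $\exp(D)s(\Delta)$. An element $g\in G$ carries $C_{s,D}$ linearly onto $C_{gs,\operatorname{Ad}_gD}$. By properness, we can choose a locally finite family of charts covering $M$. They glue to a polyhedron $P$ [Hu, Chapter III], and $\tau:P\to M$ is subanalytic. In charts, $\pi$ is the projection $(x,y)\mapsto x$ and each $g$ is linear. This proves (1).

**Remark 3.2.** The construction applies to any triangulation of the orbit space with the stated properties and to any equivariant choice of forms. The linear sections may be prescribed, compatibly and equivariantly, over a subcomplex.

*Proof of (2).* Let $O=G^0/H$ be a component of an orbit, of dimension $m$. It is a polyhedron on which every element of $G^0$ acts by a PL map. Take a countable family of balls $U$ forming a base in the open $m$-simplices. For each $U$ and each $m$-simplex, the elements mapping $U$ affinely into that simplex form a closed subset of $G^0$. These subsets cover $G^0$, so by Baire's theorem one has an interior point. It follows that all elements near 1 are affine on a smaller ball $U'$, with center $x$ say.

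The resulting local homomorphism from $G^0$ to the affine group is continuous, hence analytic. In the coordinates of $U'$, the map $g\mapsto gx$ is therefore analytic, open and of constant rank near 1. So $U'$ is an analytic chart of $O$ near $x$, and its flat connection is invariant under the elements near 1. The germ of this connection at $x$ is also invariant under the stabilizer of $x$, because a PL map is locally affine on an open dense set. Its translates define the required connection.

If $G$ is compact and $G^0$ is nonabelian, take $M=G/T$ with $T$ a maximal torus. The manifold $G^0/T$ is compact, simply connected and of positive dimension. A flat torsion-free connection would give a local diffeomorphism from it to a Euclidean space, which is impossible. ∎

## 4. Proof of Theorem 2

*The local models.* Let $C$ be the plane with polar coordinates $r\ge0$, $\theta\in\mathbf R/\mathbf Z$, and with the PL structure whose charts are $(r,r\theta)$. Put $X_0=\mathbf R^2\times C\times C$, with coordinates $z$, $\theta=(\theta_1,\theta_2)$ and $r_1,r_2$. Define $f_0:X_0\to[0,\infty)^2$ by $f_0=(r_1,r_2)$. All norms below are maximum norms.

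Use the coordinates $\varphi=\theta_2$ and $\psi=\theta_1-\theta_2$ to write $\mathbf R^2\times T^2=S^1_\varphi\times(\mathbf R^2\times S^1_\psi)$. Choose a PL 3-ball in $\{|z|<1\}\times S^1_\psi$. Let $g$ be the homeomorphism $g_0$ of (F5) on the product of $S^1_\varphi$ with this ball, extended by the identity. For $r>0$ and $w\in\mathbf R^2$, let $g_{r,w}$ be the conjugate of $g$ by $z\mapsto w+rz$.

On the wall $r_1=r_2=r$, the maps $g_{r,0}$ form the cone on $g$, which is a PL homeomorphism. Cut $X_0$ along the wall, and glue the half $r_1\le r_2$ to the other half by this cone. We obtain a homogeneous PL map $f_g:X_g\to[0,\infty)^2$.

Let $E=\mathbf R^{j-2}\times\mathbf R^{c-2}$, where $j\ge2$, and let $p:E\to\mathbf R^{c-2}$ be the projection.

**Lemma 4.1.** *The germs of $f_g\times p$ and $f_0\times p$ at the origin are not PL equivalent.*

*Proof.* Suppose that $(h,k)$ is an equivalence, with $h$ on the source and $k$ on the target.

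*Step 1: removing $E$.* The local dimension of the fibres shows that $h$ preserves the locus $r_1=r_2=0$. Triangulate so that $h$ is simplicial and $0\times E$ is a subcomplex, and take an interior point of a top simplex of $0\times E$. The germs at this point and its image extend to a homogeneous equivalence $(h',k')$ satisfying
$$h'(x+e)=h'(x)+Je\qquad(e\in E),$$
where $J:E\to\mathbf R^2\times E$ is linear and injective. Let $p':\mathbf R^2\times E\to\mathbf R^{c-2}$ be the projection. Then $k'(y+pe)=k'(y)+p'Je$, so $p'J$ is onto. Divide the sources by $E$ and $JE$, and the targets by $\mathbf R^{c-2}$. We get a homogeneous PL equivalence from $f_g$ to $f_0$, again written $(h,k)$. After exchanging the two factors $C$ if necessary, $k$ preserves each axis.

*Step 2: compact fibres.* On $X_g$ put $\ell=\max(|z|,r_1+r_2)$ and $\ell'=|z|\circ h$. Decompose $X_g$ into simplicial cones on which $f_g$, $\ell$ and $\ell'$ are linear. Write $x=x^v+x^h$, where $x^v$ is the part of $x$ on the generators killed by $f_g$.

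Over the segment $I=\{r_1+r_2=1\}$ the component $x^h$ is bounded. For large $R$ define
$$x\longmapsto\lambda(x)x^v+x^h,\qquad\lambda(x)=\frac{(R-\ell'(x^h))\,\ell(x^v)}{(R-\ell(x^h))\,\ell'(x^v)},$$
leaving the points with $x^v=0$ fixed. The function $\lambda$ is bounded above and away from zero, and depends only on $x^h$ and the direction of $x^v$. So this is a homeomorphism over $I$, and it takes $\{\ell\le R\}$ onto $\{\ell'\le R\}$.

Compose it with $h$, and put $W=\{|z|\le R\}\times T^2$. We obtain two continuous families of homeomorphisms $h_t$ of $W$, for $t=r_1$ in $(0,\frac12]$ and in $[\frac12,1)$. Their values $h_-,h_+$ at $\frac12$ satisfy $h_-=h_+g_{1/2,0}$. As $g_{1/2,0}$ has the same form as $g$, we denote it by $g$.

Let $q_i(z,\theta)=(z,\theta_i)$. Continuity at the ends of $I$ gives homeomorphisms $a_1,a_2$ of the solid torus such that, uniformly,
$$q_2h_t\to a_2q_2\quad(t\to0),\qquad q_1h_t\to a_1q_1\quad(t\to1).\tag{4.1}$$

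*Step 3: finite covers.* The maps $h_\pm$ induce the same automorphism of $\pi_1W=\mathbf Z^2$. By (4.1) it preserves both coordinate subgroups. After composing with reflections of $\theta_1$ and $\theta_2$, it is the identity. Identify $\{|z|\le R\}$ with a round disc. By the classical description of homeomorphisms of a solid torus, $a_i$ is isotopic to a twist $(z,\theta_i)\mapsto(U_i(\theta_i)z,\theta_i)$ with $U_i:S^1\to O(2)$.

Let $W_n\to W$ be the cover associated with $\{(m_1,m_2):m_1\equiv m_2\bmod n\}$. Identify $W_n$ with the fixed manifold $W$ by the coordinates $(z,\theta_2,(\theta_1-\theta_2)/n)$. By (F4), choose $\varepsilon>0$ such that homeomorphisms of $W$ within $\varepsilon$ of the identity are isotopic to it.

Fix $t$ so small that $(a_2\times\mathrm{id})^{-1}h_t$ moves $(z,\theta_2)$ by less than $\varepsilon/2$. A lift of this map to the universal cover moves $\theta_1$ by a bounded amount. So for all large $n$, a lift to $W_n$ is within $\varepsilon$ of the identity. Deck transformations are isotopic to the identity. Hence any lift of $h_-$ to $W_n$ is isotopic to the twist by $U_2(\theta_2)$. Symmetrically, for large $n$, any lift of $h_+$ is isotopic to the twist by $U_1(\theta_1)$.

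Let $\tilde g$ be the lift of $g$ which fixes $\partial W_n$. It is isotopic to the twist by $U_1^{-1}U_2$. This twist acts trivially on $H_1(\partial W_n)$, so $U_1^{-1}U_2$ is a null-homotopic map to $SO(2)$. Therefore $\tilde g$ is isotopic to the identity.

By (F1) and (F2), $\pi_1\operatorname{Homeo}(\partial W_n)$ is generated by the translations of this 3-torus. They extend over $W_n=D^2\times T^2$. The fibration $\operatorname{Homeo}(W_n)\to\operatorname{Homeo}(\partial W_n)$ now shows that $\tilde g$ is isotopic to the identity rel boundary.

*Step 4: the contradiction.* We have $W_n=S^1_\varphi\times(D^2\times\mathbf R/n\mathbf Z)$, and $\tilde g$ consists of $n$ copies of $g_0$ over disjoint balls in the second factor. Embed this factor in $\operatorname{Int}D^3$, preserving orientation, and extend $\tilde g$ by the identity. Orientation-preserving PL embeddings of a ball in $\operatorname{Int}D^3$ are ambient isotopic, so the extension represents $[g_0]^n$ in $\pi_0\operatorname{Homeo}(S^1\times D^3,\partial)$. Thus $[g_0]^n=1$ for all large $n$. Two consecutive values of $n$ give $[g_0]=1$, contrary to (F5). ∎

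*The manifold.* A compact Lie group of rank at most one has dimension at most three. So $G$ contains a torus $H=T^2$. Put $j=\dim G/H\ge2$ and
$$M=\big(G\times_H(S^2\times S^2)\big)\times T^{c-2},\qquad M/G=[0,1]^2\times T^{c-2},$$
where $H$ rotates the two spheres.

The group $H$ also acts on $M$ through the spheres, with orbit space $G/H\times T^{c-2}\times[0,1]^2$. Triangulate the first two factors finely and subanalytically, and take the barycentric subdivision of the product cell complex. Apply Remark 3.2 to this $H$-action, with
$$Q=\operatorname{diag}\big(\min(r_1,1-r_1),\ \min(r_2,1-r_2)\big).$$
Over one top cell of $G/H\times T^{c-2}$, times $[0,1]^2$, prescribe the restrictions of a single section as linear. The projection from $M/H$ to $M/G$ is PL. So we obtain a subanalytic triangulation $f:P\to L$ of $\pi$ which, on some open set $U$, is $f_0\times p$ near the origin.

*Modification.* Fix a small $\varepsilon>0$ and put $v=(1,0)$. For $e\in E$ let $\mu(r,e)=\max(0,\varepsilon-r-|e|)$. For $0\le s\le1$ define
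$$\gamma^s_{r,e}=g_{r,\,s\mu v}\circ(g_{r,\,-s\mu v})^{-1}.$$
This is the identity if $s=0$ or $\mu=0$, and it is supported in $|z|\le\varepsilon$. The maps $\gamma^1_{r,e}$ form a PL homeomorphism of the wall $r_1=r_2=r$, since translation by $\pm\mu v$ is PL. Cut $P$ along the wall and reglue by this homeomorphism, extended by the identity. We get a PL map $f':P'\to L$.

Define $\Phi:P'\to P$ to be the identity on $r_1\ge r_2$ and outside $U$. On $0<r_1\le r_2$ let it be $\gamma^s_{r_1,e}$, where
$$s=\max(0,\ 2-r_2/r_1),$$
and on $r_1=0$ let it be the identity. It is the identity for $r_2\ge2r_1$, and it moves $z$ by at most $4r_1$. So it is continuous, also at $r_1=r_2=0$. It is a semialgebraic homeomorphism over $L$. Hence $(\tau\Phi,\sigma)$ is another subanalytic triangulation of $\pi$.

Let $\Sigma(f)$ be the set of points on fibres of minimal dimension at which the germ of $f$ is not PL equivalent to the germ of $f_0\times p$ at the origin. It is a finite union of open simplices, and its number of components is an invariant of PL equivalence. It does not meet $U$.

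Near the point $z=\varepsilon v$, $e=0$, $r_1=r_2=0$, the translation $z\mapsto z-\mu(r_1,e)v$ identifies $f'$ with $f_g\times p$. By Lemma 4.1 this point lies in $\Sigma(f')$. Since the modification is supported in a compact subset of $U$, the set $\Sigma(f')$ has strictly more components than $\Sigma(f)$. Repeating the modification at disjoint places proves the theorem. ∎

## 5. Proof of Theorem 3

By Lemma 2.1 we assume $L=L'$ and $\sigma=\sigma'$. We seek a PL homeomorphism $P\to P'$ over $L$.

*Case $\dim L\le1$.* Choose a PL function $\chi$ on $L$ which is injective on each simplex. Apply (S3) to $\chi f$, $\chi f'$ and the inverse images of the simplices. The resulting PL homeomorphism is over $L$.

From now on $\dim G\le3$, and subanalyticity plays no further role. We regard $P$ and $P'$ as two PL structures on one compact $G$-space $M$, for both of which $\pi:M\to L$ is PL. This situation is preserved if we restrict to a compact subpolyhedron of $L$, or re-identify $P$ and $P'$ by a homeomorphism over $L$. All triangulations of $L$ will have constant orbit type on open simplices.

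*Case of abelian $G^0$.* Write $T=G^0$, and let $\mathfrak t_x$ be the isotropy algebra of $x$. Put
$$\Pi=\{(x,u):x\in M,\ u\in\mathfrak t/\mathfrak t_x\},\qquad\epsilon(x,u)=(x,\exp(u)x).$$
Convergence to $(x,u)$ means convergence of the first coordinate to $x$ and of the second to $u$ modulo $\mathfrak t_x$. Thus $\Pi$ is the space of homotopy classes of paths in orbits. It has the following lifting property.

**(L)** *Let $\gamma_t$, $0\le t\le1$, be a homotopy into $M\times_LM$ such that, along each track, the orbit type is constant for $t>0$. Every lift of $\gamma_1$ to $\Pi$ extends uniquely to a lift of the homotopy.*

Indeed, over sets of constant orbit type, $\epsilon$ is a covering of a union of components. Near any orbit $Tx$ there is an equivariant map $\delta$ to $T/T_x$, and $u$ modulo $\mathfrak t_x$ is a lift of $\delta(\exp(u)y)-\delta(y)$ to the universal cover. The usual proof of homotopy lifting therefore gives both the limit at $t=0$ and continuity.

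Let $X\subset P|_B$ be a compact subpolyhedron and $x\in X$. Let $\ell$ be a PL arc in $B$ issuing from $\pi(x)$, with its initial point removed. The *nearby fibre* of $X$ at $x$ along $\ell$ is $U\cap X\cap\pi^{-1}(\ell)$, for a small cone neighborhood $U$ of $x$. Shrinking $U$ gives homotopy equivalences.

A pair $(X,\partial X)$ of compact subpolyhedra is a *piece of codimension $d$* over $B$ if:

- each $X_b$ is a PL manifold with boundary $(\partial X)_b$, of codimension $d$ in $P_b$;
- every nearby fibre of $X$ includes as a homotopy equivalence into that of $P$.

Pieces $X\subset P$ and $X'\subset P'$ of equal codimension are *linked* by $R$ if $R$ is open and closed in $\epsilon^{-1}(X\times X')$ and both projections $R\to X$, $R\to X'$ have contractible fibres. A PL homeomorphism over $B$ between subpolyhedra of $X$ and $X'$ is *admissible* if it respects boundaries and comes with a continuous lift of its graph to $R$.

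**Lemma 5.1.** *Let $X,X'$ be linked over $B$, and let $B_0\subset B$ be a compact subpolyhedron. Every admissible homeomorphism*
$$h:\partial X\cup X|_{B_0}\to\partial X'\cup X'|_{B_0}$$
*extends to an admissible homeomorphism $X\to X'$.*

*Proof.* We use induction on $\dim B$.

*Step 1: extension over a neighborhood of $B_0$.* Triangulate the PL map $X\cup_hX'\to B$ so that the boundaries are subcomplexes and $B_0$ is a full subcomplex. We extend $h$ over the regular neighborhood $N=\bigcup_{\rho\subset B_0}D(\rho)$.

Let $\xi$ be a simplex of $X|_{B_0}$, and put $\rho=\pi(\xi)$. Let $D=D(\xi)$ and $D'=D(h\xi)$, with apexes $x_0$ and $x_0'$. Let $(x_0,u_0)\in R$ be the given lift. By (2.1), and since a factor of a PL manifold is a PL manifold, $D$ is a piece over $D(\rho)$. Its boundary consists of $D\cap\partial X$ and the $D(\zeta)$ with $\zeta>\xi$, $\pi(\zeta)=\rho$. The same holds for $D'$, with the same codimension.

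The fibre product $D\times_{D(\rho)}D'$ is a cone, and by (L) its radial contraction lifts to $\Pi$. So every point of $\Pi$ above it has a limit above the apex, and this limit is locally constant. Let $R_\xi\subset R$ be the set where the limit is $(x_0,u_0)$.

Put $C=\dot D(\rho)$, $Y=D|_C$ and $Y'=D'|_C$. We claim that $R_\xi$ links $Y$ and $Y'$. Fix $y\in Y_c$. Let $y_t$, $0<t\le1$, be the ray from $x_0$ to $y$, and let $\ell$ be its image in $B$. The set
$$\mathcal S=\{(t,u):(y_t,u)\in R_\xi\}$$
is a covering space of a union of components of $D'\cap\pi^{-1}(\ell)$. Scaling the coordinates of §2 shows that the latter space is $Y'_c\times(0,1]$ and is homotopy equivalent, by inclusion, to the nearby fibre of $D'$ at $x_0'$. So $\mathcal S$ is homotopy equivalent to the fibre of $R_\xi$ over $y$.

Since $D'$ is a piece, $\mathcal S$ is also homotopy equivalent to the corresponding covering space for the nearby fibre of $P'$. This covering is
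$$\{(t,u):\exp(u)y_t\in U,\ u\text{ is near }u_0\text{ modulo }\mathfrak t_{x_0}\}.$$
As the cone neighborhood $U$ of $x_0'$ shrinks, the inclusions between these sets are homotopy equivalences. The sets are mutually cofinal with the convex sets
$$\{(t,u):t<\eta,\ |u-u_0|<\eta\text{ modulo }\mathfrak t_{x_0}\},\qquad\eta>0.$$
Hence they are contractible. The other projection is symmetric, and the claim follows.

Now define $h$ on the cells $D(\xi)$ by descending induction on $\dim\xi$. It is already defined on $D\cap(\partial X\cup X|_{B_0})$ and on the $D(\zeta)$ with $\xi<\zeta\subset X|_{B_0}$. The union of these sets is connected and contains $x_0$, so the lift there lies in $R_\xi$. This union contains $\dot D-Y$. It meets $Y$ in $\partial Y\cup Y|_{C_0}$, where $C_0=\bigcup_{\rho<\rho_1\subset B_0}D(\rho_1)$.

Since $\dim C<\dim B$, the induction hypothesis extends $h$ admissibly over $Y$. Coning gives a PL homeomorphism $D\to D'$ over $D(\rho)$, and (L) extends the lift. These agree with the previous data, because the original $h$ is simplicial.

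*Step 2: the whole extension.* Make the projections of $(X,\partial X)$ and $(X',\partial X')$ simplicial and add one simplex at a time. We may thus assume that $B=\Delta$ is a simplex, $B_0=\partial\Delta$, and both pairs are PL bundles over $\operatorname{Int}\Delta$. After Step 1 there remains a PL ball $\beta\subset\operatorname{Int}\Delta$, over which the bundles are products $W\times\beta$ and $W'\times\beta$.

Over $\beta$, both projections of $R$ are bundles with contractible fibres. So the given section of $R\to X$ extends, and it defines a map which is a homotopy equivalence on each fibre. The universal covers of the components of $W$ and $W'$ are the fibres of these projections. The components are therefore aspherical, and their fundamental groups are subgroups of a lattice. In dimension 3 they lie in a 3-torus, so they are balls or orientable Haken manifolds. By (F2), our map is homotopic to a PL homeomorphism relative to the given part. Lifting the homotopy to $R$ makes this homeomorphism admissible. ∎

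The pieces $P$ and $P'$ are linked by $\Pi$, whose fibres are vector spaces. Lemma 5.1 with $B_0=\emptyset$ proves the theorem when $G^0$ is abelian.

*Case $G^0=SU(2)$ or $SO(3)$.* These are the remaining possibilities. Orbits now have dimension 0, 2 or 3. We need two lemmas.

**Lemma 5.2.** *Let $\nu:M\to G/H$ be equivariant, with $H^0$ a torus. Suppose that the identity $P\to P'$ is PL over $B_0\subset L$. Then it extends to a PL homeomorphism $h$ over a regular neighborhood of $B_0$. Moreover, each $y$ is joined to $h(y)$ by a distinguished class of paths in $Gy\cap\nu^{-1}(U)$, where $U$ is a ball of prescribed small radius. These classes are continuous in $y$ and are constant paths over $B_0$.*

*Proof.* Over a small ball $U$ we have $\nu^{-1}(U)=U\times S$, where $S$ is an $H$-space. This is an open subset of $T^m\times S$, $m=\dim G/H$. The group $T^m\times H$ acts there with the same orbit map, and its identity component is a torus. The part of its space $\Pi$ given by paths staying in $U\times S$ is the space of classes of paths in the fibres of $U\times S$. It does not depend on the trivialization.

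Triangulate so finely that each pair of dual cells $D,D'$ lies in such a chart. Step 1 above involves only these pairs and the lifts on them. It therefore applies, starting from the constant paths over $B_0$. ∎

We use the following result of [I1]. After barycentric subdivision, each simplex $\Delta$ of $L$ has a continuous section with isotropy $H_i$ on $\Delta_i-\Delta_{i-1}$, where $H_0\supset\dots\supset H_n$. In particular $M$ is a $G$-CW complex, and $M|_\Delta$ is a quotient of $\Delta\times F$ with $F=G/H_n$.

**Lemma 5.3.** *Suppose that all orbits over $B$ have dimension 2, or that all have dimension 3. Let $\phi:P|_B\to P'|_B$ be a homeomorphism over $B$, and let $B_0\subset B$ be a compact subpolyhedron. Every isotopy of $\phi$ over $B_0$ extends over $B$. If $\phi$ is PL over $B_0$, it is isotopic over $B$, rel $B_0$, to a PL homeomorphism.*

*Proof.* The maps $F\to G/H_i$ are finite coverings. A homeomorphism over $\Delta$ gives a map $\operatorname{Int}\Delta\to\operatorname{Homeo}(F)$. By the local connectedness argument used in §3, this map extends continuously to $\Delta$, and its boundary values lift the homeomorphisms of the $G/H_i$. Isotopies over $\partial\Delta$ lift uniquely. The homotopy extension property of $(\Delta,\partial\Delta)$ gives the first assertion.

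For the second, treat one simplex at a time, assuming that both structures are PL bundles over open simplices. Re-identify so that $\phi$ is the identity. Lemma 5.2, applied to $M|_\Delta\to G/H_0$, gives a PL homeomorphism over a collar of $\partial\Delta$. The corresponding map to $\operatorname{Homeo}(F)$ is the identity on $\partial\Delta$. It therefore extends to a map on $\Delta$ which is homotopic rel $\partial\Delta$ to the identity. Apply (F1) over the remaining ball. ∎

Assume first that there are no finite orbits. We construct a PL homeomorphism over $L$ which preserves each $G^0$-orbit.

*Orbits of dimension 2.* Let $M_2$ be their union, lying over the subpolyhedron $L_2$. The isotropy algebra defines an equivariant map $\nu:M_2\to\mathbf P(\mathfrak g)=\mathbf{RP}^2$, which is a covering on each orbit. Extend $\nu$ to an invariant neighborhood of $M_2$ by an equivariant retraction $r$.

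By Lemma 5.3 there is an isotopy $h_t$ over $L_2$ from the identity to a PL homeomorphism. By homotopy lifting, choose continuous $g_t(x)\in G^0$ with $g_0=1$ and $g_t(x)\nu(x)=\nu(h_tx)$. Then $g_t(x)x=h_t(x)$. For a cutoff function $\chi$ equal to 1 on $L_2$, the formula
$$y\longmapsto g_{\chi(\pi y)}(ry)\,y$$
extends $h_1$ to a homeomorphism over $L$. Indeed, on each orbit it covers a homeomorphism of an orbit in $M_2$ and is bijective on the fibres of $r$. It preserves $G^0$-orbits. After re-identifying, we may assume that the identity is PL over $L_2$.

Lemma 5.2 now gives a PL homeomorphism $h$ over a regular neighborhood $N$ of $L_2$. Put $L_3=\overline{L-N}$ and $B=N\cap L_3$. Over $B$, the distinguished classes are represented by unique paths $\exp(tw)\exp(tu)y$, where $u$ lies on the line $\nu(y)$ and $w$ is short and orthogonal to it. These paths form a homotopy $\Theta$ over $B$ from the identity to $h$, along which $\nu$ moves very little.

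*The homeomorphism $h$ is isotopic to the identity over $B$.* Divide $\mathbf{RP}^2$ along a circle into a disc and a Möbius band. Enlarge each by an open collar. For a 3-dimensional orbit $F$ on which $\nu$ is defined, denote their inverse images by $F_i\subset F_i^+$, $i=1,2$. Let $\mathcal G(F)$ be the space of pairs consisting of a homeomorphism of $F$ and a homotopy to it from the identity which keeps each $F_i$ in $F_i^+$.

This space is weakly contractible. Restrict a pair to the union of tori $F_1\cap F_2$. By (F4), this is a fibration over the space of embeddings into $F_1^+\cap F_2^+$ equipped with a homotopy from the inclusion. The base is weakly contractible by (F3). The fibre consists of homeomorphisms of $F_1$ and $F_2$ rel boundary, equipped with homotopies rel boundary from the identity. The components of $F_1$ and $F_2$ are orientable circle bundles over compact surfaces with boundary, hence Haken. So the fibre is weakly contractible by (F1) and (F2).

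Over each simplex $\Delta$ of $B$, take the section inside one fibre of $\nu$, by applying [I1] to the stabilizer of a point of $\mathbf{RP}^2$. Then $\nu$ is a fixed map on $F=G/H_n$. Elements of $\mathcal G(G/H_i)$ lift canonically to $\mathcal G(F)$, by lifting their homotopies. Thus $(h,\Theta)$ gives a continuous map $\Delta\to\mathcal G(F)$. A deformation to the constant identity pair already constructed over $\partial\Delta$ lifts likewise, and extends over $\Delta$ by weak contractibility. Induction on the simplices gives the required isotopy.

By Lemma 5.3 this isotopy extends over $L_3$. The resulting homeomorphism can then be made PL without changing it over $B$. Together with $h$ over $N$, it gives a PL homeomorphism over $L$ preserving each $G^0$-orbit.

*Finite orbits.* In general, let $L_0$ be the subpolyhedron of finite orbits. Make $\pi$ simplicial for both structures, over one triangulation of $L$ in which $L_0$ is full. Let $N$ be the derived neighborhood of $L_0$. The preceding argument gives a PL homeomorphism over $\overline{L-N}$ preserving each $G^0$-orbit.

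The two complexes have the same simplices over $L_0$. For $\rho\subset L_0$, their dual cells $D(\xi)$ with $\pi(\xi)=\rho$ are the components of $\pi^{-1}D(\rho)$. So these cells are the same sets for $P$ and $P'$, and they are $G^0$-invariant. By descending induction on $\dim\xi$, our homeomorphism is defined on $\dot D(\xi)$ and preserves it, and we extend it over $D(\xi)$ by coning. The result is a PL homeomorphism $P\to P'$ over $L$. ∎
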